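\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\m}{\boldsymbol}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\Eu}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\ee}{\mathbb E}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\sld}{\mathfrak{sl}_d}
\newcommand{\SL}{{\rm SL}_d}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vb}{\vspace{3mm}}

\title[Solvable Markov-modulated infinite-server queues]
{Classification of the explicitly solvable\\ Markov-modulated infinite-server queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies the infinite-server queue whose arrival rates $\lambda_i$ and service rates $\mu_i$ are governed by a Markov process on $d$ states. Closed formulas for its stationary distribution are known for two special families. We prove that, exceptional parameter values aside, there are no others.
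(i)~For every background process, run at any speed outside an explicit locally finite set, the joint generating function of the numbers of jobs of each type is either a sum of Lauricella functions, or satisfies no algebraic differential equation in any of its variables. A simple condition on the rates decides between the two.
(ii)~If the service rate follows the background process, then for generic transition rates the generating function of the total number of jobs can be built from functions ${}_pF_q$ and quadratures if and only if at least $d-1$ of the loads $\lambda_i/\mu_i$ coincide.
(iii)~If the service rate is fixed upon arrival and the $\mu_i$ are not all equal, then that generating function generically satisfies no algebraic differential equation, already for $d=2$.
\end{abstract}

\maketitle

\section{Introduction}

The stationary number of jobs in the M/M/$\infty$ queue has a Poisson distribution. Data from communication networks and from gene expression are often far more variable than that. The usual remedy is to let a finite Markov process, the {\it background process}, determine the arrival and service rates.

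The resulting model has been studied for at least forty years. Its moments follow from a matrix recursion \cite{OP}, and its distribution is a Poisson mixture \cite{DA}, for which a stick-breaking representation is available \cite{LST}. Formulas for the distribution itself have remained scarce. With two background states one obtains Kummer functions \cite{BX,PY}, and this has been extended in two directions. If jobs arrive in one state only, the input is a renewal process, and the generating function is a generalized hypergeometric series \cite{Ta,ZZ,He}. If the rate of jumping to a state does not depend on the current state, the mixing distribution is of Dirichlet type \cite{He}. For the general model, the review \cite{SG} reports results on moments only.

Blom, De Turck and Mandjes \cite{BDM} took this lack of explicit results as their starting point. They speed up the arrivals and the background process, and prove central limit theorems; a functional version is given in \cite{ABM}. This leaves open whether an exact formula exists.

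\vb

{\it Contribution.} We show that in general it does not, and we determine when it does. As in \cite{BDM} there are two variants: in Model {\sc i} the service rate follows the current background state, and in Model {\sc ii} it is set by the state seen on arrival. The results are the following.
\begin{itemize}
\item In both models, the joint generating function of the numbers of jobs of each type is {\it hypertranscendental} unless the model is of Dirichlet type (Thm.~\ref{TJ}). That is, it satisfies no algebraic differential equation, linear or nonlinear, in any one of its variables. This rules out every finite composition of the classical special functions of one or several variables.
\item In Model {\sc i} the generating function of the total number of jobs always satisfies a linear differential equation. For any loads and any embedded jump chain, and almost all holding rates, it is of hypergeometric type precisely when at least $d-1$ loads coincide (Thm.~\ref{TI}).
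\item In Model {\sc ii} with non-identical service rates, even the generating function of the total number of jobs is hypertranscendental, for almost all arrival rates (Thm.~\ref{TII}).
\end{itemize}
The first and third results hold for all speeds of the background process outside an explicit locally finite set, and they carry over to the transient distribution. Examples show that exceptional parameter values do occur in the first two results.

\vb

{\it Relation to previous work.} The positive halves of the classification are essentially known, the closest reference being \cite{He}. We know of no earlier impossibility result for these queues. The question is modeled on the classification of generating functions of walks in the quarter plane \cite{DHRS}.

Several general ideas are borrowed. That a simple differential Galois group leads either to isomonodromy or to hypertranscendence is a principle of parameterized Galois theory \cite{CS,HS}. We prove the version we need through variational equations, in the spirit of \cite{CW}. The deformation equation is that of \cite{JMU}. Computing a Galois group from a torus with distinct roots follows \cite{Ka}, and excluding hypergeometric expressions through the geometry of exponential factors follows \cite{FJ}. What is new here is the determination of the group and the solution of the deformation equation, for arbitrary transition structures and arbitrary real service rates, and the classification that results.

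\vb

{\it Organization.} Section~\ref{S2} gives the model, the definitions and the two solvable families. Section~\ref{S3} develops the technique and applies it to the joint distribution. Sections~\ref{S4} and~\ref{S5} treat the total number of jobs in Models {\sc i} and {\sc ii}, and Section~\ref{S6} the transient distribution. Section~\ref{S7} contains examples and Section~\ref{S8} a discussion. One group computation is deferred to the appendix.

\section{Model description and preliminaries}\label{S2}

In this section we first reduce both models to one partial differential equation. We then say what we mean by a closed form, derive the known formulas, and collect the facts that we need from differential Galois theory.

\subsection{Model description, differential equation}

{\it Model.} Let $Q=(q_{ij})$ be an irreducible transition rate matrix on $\{1,\ldots,d\}$, with $d\ge2$ and $q_i:=-q_{ii}$. The background process $J$ has transition rate matrix $\tau Q$, where $\tau>0$ is its {\it speed}; in \cite{BDM}, $\tau=N^\alpha$. While $J=k$, jobs of {\it type} $k$ arrive as a Poisson stream of rate $\lambda_k\ge 0$. In Model {\sc i} each job present at time $t$ leaves at rate $\mu_{J(t)}$. In Model {\sc ii} a job of type $k$ leaves at rate $\mu_k$. All $\mu_k$ are positive, and $\vr_k:=\lambda_k/\mu_k$ is the {\it load} in state $k$.

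Let $M_k$ be the stationary number of jobs of type $k$, and $M:=\sum_kM_k$. Given the path of $J$, the $M_k$ are independent Poisson variables with means $\lambda_k\Psi_k$, where
\begin{equation}\label{psi}
\Psi_k=\int_{-\infty}^0 1_{\{J(t)=k\}}e^{-\int_t^0\mu_{J(r)}{\rm d}r}{\rm d}t
\quad\mbox{or}\quad
\Psi_k=\int_{-\infty}^0 1_{\{J(t)=k\}}e^{\mu_kt}{\rm d}t
\end{equation}
in Models {\sc i} and {\sc ii}, respectively.

\vb

{\it Differential equation.} Let $\m p(\m z)$ be the row vector with entries $\ee(\prod_kz_k^{M_k}1_{\{J(0)=j\}})$. Write $\M=\diag(\mu_k)$, and let $E_k$ be the $k$-th diagonal matrix unit. The balance equations of Model {\sc i} read
\[
\m 0=\tau\m pQ+\sum_k(z_k-1)\Big(\lambda_k\m pE_k-\frac{\partial\m p}{\partial z_k}\M\Big).
\]
Those of Model {\sc ii} have $\mu_k$ in place of $\M$; cf.\ \cite[Section 5.1]{BDM}. We substitute
\[
\begin{array}{lllll}
\mbox{Model {\sc i}:}& x_k=\vr_k(z_k-1),& w_k=1,& V=\tau\M^{-1}Q,& \m y=\m p\M;\\[1mm]
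\mbox{Model {\sc ii}:}& x_k=\lambda_k(z_k-1),& w_k=\mu_k,& V=\tau Q,& \m y=\m p.
\end{array}
\]
In both cases $V$ is an irreducible transition rate matrix, and
\begin{equation}\label{pde}
\Eu\m y=\m y\,(V+X),\qquad \Eu:=\sum_kw_kx_k\frac{\partial}{\partial x_k},\qquad X:=\diag(x_k).
\end{equation}
By (\ref{psi}), $\m y(\m x)$ is an entire function that does not involve the $\lambda_k$, and its entries are positive for real $\m x$. Its Taylor coefficients are determined by $\m y(\m 0)$ through
\begin{equation}\label{rec}
\m y_{\m n}\big((\m n\cdot\m w)I-V\big)=\sum_k\m y_{\m n-\m e_k}E_k .
\end{equation}
The joint probability generating function (pgf) of $(M_1,\ldots,M_d)$ is $G(\m x):=\m p\m 1$. It is a linear combination of the $y_j$ with positive coefficients.

\subsection{Closed forms, resonance}

An analytic function $f(\m x)$ is {\it differentially algebraic in $x_i$} if $P(\m x,f,\partial_if,\ldots,\partial_i^nf)=0$ for some $n$ and some nonzero complex polynomial $P$. Otherwise it is {\it hypertranscendental in $x_i$}. The functions that are differentially algebraic in every variable form a class that is closed under arithmetic operations, differentiation and composition \cite{Os}. It contains the elementary functions and, for arbitrary constant parameters, the hypergeometric functions of one or several variables and the Heun, elliptic and Painlev\'e functions.

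For solutions of linear ordinary differential equations a narrower notion is needed. The generalized hypergeometric equation is
\begin{equation}\label{hyp}
\prod_{j=1}^n(\vartheta-b_j)\,h=\zeta\prod_{j=1}^m(\vartheta-a_j)\,h,\qquad \vartheta=\zeta\frac{\rm d}{{\rm d}\zeta},\quad 0\le m\le n,\quad a_j,b_j\in\C .
\end{equation}
A function of $z$ is {\it of hypergeometric type} if it lies in a field of meromorphic functions on a disc that arises from $\C(z)$ in finitely many steps. Each step adjoins one of the following:
\begin{itemize}
\item an element that is algebraic over the current field;
\item a primitive, or the exponential of a primitive, of an element of that field;
\item the functions $a(z)$ and $h^{(l)}(a(z))$, $l\ge0$, where $a$ is algebraic over $\C(z)$ and $h$ solves an equation (\ref{hyp}).
\end{itemize}
This covers Kummer, Bessel, ${}_pF_q$ and Meijer functions of algebraic arguments. Their parameters may depend on those of the queue in any way.

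Let $\nu_1,\ldots,\nu_d$ be the eigenvalues of $V$. Let $\Sigma$ be the set of nonnegative integer combinations of the numbers $w_i$ and $|w_i-w_j|$; in Model {\sc i}, $\Sigma=\{0,1,2,\ldots\}$. The speed $\tau$ is called {\it resonant} if one of the numbers
\begin{equation}\label{res}
\nu_i-\nu_j,\qquad \sum_{i\in S}V_{ii}-\sum_{j\in S'}\nu_j\quad(S,S'\subset\{1,\ldots,d\},\ |S|=|S'|)
\end{equation}
lies in $\Sigma\setminus\{0\}$. These finitely many numbers are proportional to $\tau$. Hence every interval $(0,T]$ contains only finitely many resonant speeds.

\subsection{Explicit calculations for two families}\label{S23}

We say that the model is of {\it Dirichlet type} if all $w_k$ equal some $w$, and $V_{ij}=w\beta_j$ for all $i\ne j$ and some $\beta_j>0$. In Model {\sc i} this means that $q_{ij}/\mu_i$ does not depend on $i\neq j$, which is automatic for $d=2$. In Model {\sc ii} it means that the $\mu_i$ are equal and $q_{ij}$ does not depend on $i\ne j$.

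Write $|\m n|=\sum_kn_k$, and let $(\beta)_n$ be the rising factorial. Substitution in (\ref{rec}) shows that, in the Dirichlet case,
\begin{equation}\label{dir}
y_j(\m x)={\rm const}\cdot\sum_{\m n}\frac{\beta_j+n_j}{(|\m\beta|+1)_{|\m n|}}\prod_k\frac{(\beta_k)_{n_k}}{n_k!}\Big(\frac{x_k}{w}\Big)^{n_k}.
\end{equation}
The sum equals $\beta_j\Phi_2(\m\beta+\m e_j;|\m\beta|+1;\m x/w)$, with $\Phi_2$ the confluent Lauricella function. It satisfies a linear differential equation with polynomial coefficients in each variable.

For the second family, consider Model {\sc i} and put $s=z-1$ and $R=\diag(\vr_k)$. Then $\ee z^M=G(s\m\vr)$, and $\m y(s\m\vr)$ solves
\begin{equation}\label{ode}
\frac{{\rm d}\m y}{{\rm d}s}=\m y\Big(R+\frac Vs\Big).
\end{equation}
Suppose that $R=\vr I+\Delta E_1$, and write $e^{-\vr s}y_j=\sum_ny_{j,n}s^n$. Then $y_{j,n}=\Delta\,r_j(n)\,y_{1,n-1}$ for $n\ge1$, where $r_j(n):=[(nI-V)^{-1}]_{1j}>0$. If $\Delta\ne0$, the ratio $y_{j,n+1}/y_{j,n}$ is therefore a rational function of $n$, asymptotic to $\Delta/n$. So $e^{-\vr s}y_j$ is a constant plus a multiple of $s\,{}_pF_p(\cdots;\Delta s)$, and $\ee z^M$ is of hypergeometric type.

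\subsection{Preliminaries on differential Galois theory}

Let $K$ be a differential field with constants $\C$, and $B$ a $d\times d$ matrix over $K$. Let $Y$ be an invertible solution of $Y'=YB$ in an extension without new constants. The differential automorphisms of $K(Y)$ over $K$ act as $Y\mapsto gY$. The constant matrices $g$ form an algebraic group $\G$, the {\it Galois group}, with identity component $\G^\circ$. We use the following standard facts \cite[Chs.\ 1--2]{PS}.
\begin{itemize}
\item[(G1)] The fixed field of $\G$ is $K$, and that of $\G^\circ$ is the algebraic closure of $K$ in $K(Y)$. For a constant row vector $\m b$, the transcendence degree of $K(\m bY)$ over $K$ is the dimension of the orbit $\m b\,\G$. If $K(Y)$ contains a fundamental matrix of another system over $K$, then $\G$ maps onto the group of that system.
\item[(G2)] Enlarging $K$ without new constants replaces $\G$ by a closed subgroup. For an algebraic extension this subgroup contains $\G^\circ$. If a primitive or the exponential of a primitive is adjoined, it contains the commutator subgroup.
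\item[(G3)] If $\G$ preserves a subspace of dimension $r$, then $K^d$ has a subspace of dimension $r$ that is stable under $\nabla\m f:=\m f'-\m fB$.
\end{itemize}
We add an elementary observation.

\begin{lem}\label{Lunits}
Let $\mathfrak g\subset\mathfrak{gl}_d$ be a Lie algebra that acts irreducibly. Suppose it is normalized by a group of diagonal matrices on which the characters $t_i/t_j$, $i\ne j$, are pairwise distinct. Then $\mathfrak g\supset\sld$.
\end{lem}
\begin{proof}
None of these characters is trivial, as each differs from its inverse. So $\mathfrak g$ is spanned by diagonal matrices and off-diagonal matrix units. By irreducibility these units form a strongly connected directed graph. Taking brackets along paths produces all off-diagonal units, and they generate $\sld$.
\end{proof}

\section{Proof technique and the joint distribution}\label{S3}

The argument has four steps.
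\begin{enumerate}[(a)]
\item Restrict (\ref{pde}) to a characteristic curve. This gives an ordinary system whose coefficients are exponential sums.
\item Compare the two ends of the curve, to show that the Galois group of this system contains $\SL$.
\item Determine when a small displacement of the curve can be undone by a change of basis whose entries are exponential sums.
\item Show that, if it cannot, all derivatives of $\m y$ in the direction of the displacement are algebraically independent.
\end{enumerate}

\subsection{Restriction to a characteristic}

Fix $\m\xi\in\mathbb R^d$ and put $x_j=x_j(u):=\xi_je^{w_ju}$. A prime denotes ${\rm d}/{\rm d}u$. Along this curve (\ref{pde}) becomes
\begin{equation}\label{char}
\m y'=\m yB,\qquad B:=V+X(u).
\end{equation}
Let $\mathcal R$ be the ring of finite sums $\sum a_\gamma e^{\gamma u}$, with complex coefficients and real {\it exponents} $\gamma$. Let $\K$ be its field of fractions, and $\G_0$ the Galois group of (\ref{char}) over $\K$.

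Ritt \cite{Ri} proved that an entire function which satisfies a polynomial equation with exponential sums as coefficients is itself an exponential sum. If it is algebraic over $\K$, its exponents are real, because its orbit under the automorphisms $e^{\gamma u}\mapsto e^{t\,{\rm Im}\gamma}e^{\gamma u}$, $t\in\mathbb R$, is finite. Thus the entire elements of $\K$ lie in $\mathcal R$. Moreover, a meromorphic function that is algebraic over $\K$ lies in $\K$, since multiplication by the leading coefficient of its equation makes it entire. The solutions of (\ref{char}) are entire, so $\G_0$ is connected by (G1).

We embed $\K$ in the differential field $\hat\K$ of formal sums $\sum a_\gamma e^{\gamma u}$ that have finitely many exponents above any given level. The {\it degree} of such a sum is its largest exponent. Logarithmic derivatives in $\hat\K$ have degree at most $0$. Let $\mathcal O$ be the ring of sums with exponents in $-\Sigma$, and $\mathcal O_0$ the ideal of those without constant term. Expansion in a geometric series shows that
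\begin{equation}\label{geo}
\frac1{x_i-x_j}\in\mathcal O_0,\qquad \frac{x_i}{x_i-x_j}\in\mathcal O\qquad\mbox{if }x_i\not\equiv x_j .
\end{equation}

We write $B^{(r)}$ for the matrix by which $B$ acts, as a derivation, on the $r$-th exterior power. The eigenvalues of $V^{(r)}$ are the sums $\sum_{j\in S'}\nu_j$ with $|S'|=r$.

\begin{lem}\label{Lplu}
Let $U\subset\K^d$ be a $\nabla$-stable subspace of dimension $r\ge1$. Then $\bigwedge^rU$ is spanned by a vector $\m v$ with entries in $\mathcal R$ such that
\begin{equation}\label{plu}
\m v'-\m vB^{(r)}=c\,\m v,
\end{equation}
where $c\in\mathcal R$ has no negative exponents. If $c_0$ is the constant term of $c$, and $\gamma_-$ is the smallest exponent in $\m v$, then $\gamma_--c_0$ is an eigenvalue of $V^{(r)}$.
\end{lem}
\begin{proof}
By stability, any spanning vector satisfies (\ref{plu}) with $c\in\K$. Clear denominators. The exponents that occur in $\m v$ and $B$ generate a free abelian group, so the sums with exponents in this group form a Laurent polynomial ring. In that ring we make the entries of $\m v$ coprime. Then $c$ lies in the ring as well.

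The left side of (\ref{plu}) has no exponent below $\gamma_-$, so $c$ has no negative exponent. The coefficient $\m v_-$ of $e^{\gamma_-u}$ satisfies $\gamma_-\m v_--\m v_-V^{(r)}=c_0\m v_-$.
\end{proof}

\subsection{The Galois group}

\begin{prop}\label{Pgal}
Suppose that $\tau$ is not resonant, and that the $d(d-1)$ functions $x_i-x_j$, $i\ne j$, are pairwise distinct. Then $\G_0\supset\SL$.
\end{prop}
\begin{proof}
Put $B_0:=\diag(x_i+V_{ii})$. We first construct a matrix $F$, with the entries of $F-I$ in $\mathcal O_0$, such that $F'=FB-B_0F$. Entry by entry, this equation reads
\[
F_{ii}'=\sum_{l\ne i}F_{il}V_{li},\qquad
F_{ij}=\frac{F_{ij}'-(FV)_{ij}+V_{ii}F_{ij}}{x_j-x_i}\quad(i\ne j).
\]
Given off-diagonal entries in $\mathcal O_0$, the first equation determines $F_{ii}\in1+\mathcal O_0$. The second then returns new off-diagonal entries, which lie in $\mathcal O_0$ by (\ref{geo}). This map lowers the degree of a difference by at least $\min_jw_j$. Its iterates therefore converge to a fixed point.

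So over $\hat\K$ the system is equivalent to the diagonal system $B_0$, whose Galois group is a group of diagonal matrices. A character $\prod_it_i^{n_i}$ is trivial on it only if $\sum_in_i(x_i+V_{ii})$ is a logarithmic derivative, which requires $\sum_in_ix_i\equiv0$. The characters $t_i/t_j$ are thus pairwise distinct. By (G2), Lemma~\ref{Lunits} and the connectedness of $\G_0$, it remains to show that $\G_0$ acts irreducibly.

Suppose it does not. By (G3) there is a $\nabla$-stable $U\subset\K^d$ of dimension $0<r<d$. The rows of $F$ satisfy $\nabla\m F_i=-(x_i+V_{ii})\m F_i$. They span pairwise non-isomorphic differential modules of rank one, since no $x_i-x_j+V_{ii}-V_{jj}$ is a logarithmic derivative. Hence $U\otimes\hat\K$ is spanned by the rows $\m F_i$, $i\in S$, for some $S$ with $|S|=r$.

Let $\hat{\m v}$ be the exterior product of these rows. Its entries lie in $\mathcal O$, and its constant term is $\bigwedge_{i\in S}\m e_i$. The vector of Lemma~\ref{Lplu} is $\m v=h\hat{\m v}$ for some $h\in\hat\K$, and
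\[
h'/h=c+\sum_{i\in S}(x_i+V_{ii}).
\]
The left side has no positive exponents and the right side has no negative ones. So both equal the constant $\gamma_+:=c_0+\sum_{i\in S}V_{ii}$, and $h$ is a multiple of $e^{\gamma_+u}$. It follows that $\gamma_+-\gamma_-\in\Sigma$.

By Lemma~\ref{Lplu}, $\gamma_+-\gamma_-$ is one of the numbers (\ref{res}), so it is $0$. Then $\hat{\m v}$ is constant, and $U$ is spanned by the $\m e_i$ with $i\in S$. Stability of $U$ gives $V_{ij}=0$ for $i\in S$ and $j\notin S$. This contradicts the irreducibility of $Q$.
\end{proof}

\subsection{The deformation equation}

Let $C=\diag(c_j)$ be either $E_1$ or $I$. Displacing the curve from $X$ to $(I+\ve C)X$ leads to the equation
\begin{equation}\label{def}
H'=[H,B]+CX,\qquad\mbox{where }[H,B]:=HB-BH .
\end{equation}
We call $\m\xi$ {\it generic} if its entries are positive and algebraically independent over the field generated by the $V_{ij}$ and the $w_j$. Almost every positive $\m\xi$ is generic.

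\begin{prop}\label{Pdef}
Suppose that $\tau$ is not resonant, that $\m\xi$ is generic, and that {\rm(\ref{def})} has a solution with entries in $\mathcal R$. Then all $w_j$ are equal. If $C=E_1$, the model is of Dirichlet type.
\end{prop}
\begin{proof}
Put $\eta_j:=c_jx_j/w_j$ and $A:=H-\diag(\eta_j)$. Then (\ref{def}) becomes
\begin{equation}\label{A}
A_{ij}'=[A,V]_{ij}+(x_j-x_i)A_{ij}+(\eta_i-\eta_j)V_{ij}.
\end{equation}

{\it Step 1: $A$ is constant.} Write $A_\gamma$ for the coefficient of $e^{\gamma u}$. Suppose that $A$ has an exponent outside $-\Sigma$, and let $\gamma$ be the largest one. For $\sigma\in\Sigma\setminus\{0\}$ the number $\gamma+\sigma$ is again outside $-\Sigma$, so $A_{\gamma+\sigma}=0$. For $i\ne j$,
\[
A_{ij}=\frac{(A'-[A,V])_{ij}}{x_j-x_i}+\frac{\eta_i-\eta_j}{x_i-x_j}V_{ij},
\]
and (\ref{geo}) shows that $A_\gamma$ is diagonal. The diagonal of (\ref{A}) now gives $\gamma A_\gamma=0$. As $\gamma\ne0$, this is a contradiction.

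So all exponents of $A$ lie in $-\Sigma$. If the smallest one, say $\gamma$, were negative, then (\ref{A}) would give $\gamma A_\gamma=[A_\gamma,V]$. Then $-\gamma\in\Sigma\setminus\{0\}$ would be a difference of two eigenvalues of $V$, which is excluded. Hence $A$ is constant, and (\ref{A}) splits into
\begin{equation}\label{comm}
[A,V]=0,\qquad A_{ij}=\frac{\eta_i-\eta_j}{x_i-x_j}V_{ij}\quad(i\ne j).
\end{equation}

{\it Step 2: the case $C=I$.} If $w_i\ne w_j$, the fraction in (\ref{comm}) is not constant, so $V_{ij}=0$. By irreducibility all $w_j$ are equal.

{\it Step 3: the case $C=E_1$.} Below, $i$, $j$ and $l$ range over $\{2,\ldots,d\}$. As in Step 2, $V_{1j}>0$ implies $w_j=w_1$. Put $a_j:=\xi_1/(w_1(\xi_1-\xi_j))$. These numbers are linearly independent over the field generated by the entries of $V$. Evaluating (\ref{comm}) at $u=0$ gives $A_{1j}=a_jV_{1j}$, $A_{j1}=a_jV_{j1}$, and $A_{jl}=0$ for $j\ne l$. The entries $(1,l)$, $(l,1)$ and $(j,l)$ of $[A,V]=0$ then read
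\begin{align}
(A_{ll}-A_{11}+a_lV_{11})V_{1l}&=\sum_ia_iV_{1i}V_{il},\label{e1}\\
(A_{ll}-A_{11}+a_lV_{11})V_{l1}&=\sum_ia_iV_{li}V_{i1},\label{e2}\\
(A_{ll}-A_{jj})V_{jl}&=(a_j-a_l)V_{j1}V_{1l}\qquad(j\ne l).\label{e3}
\end{align}
If $V_{1l}=0$, then (\ref{e1}) forces $V_{1i}V_{il}=0$ for every $i$. So state $1$ and its direct successors form a closed set of states, and irreducibility gives $V_{1l}>0$ for all $l$. In particular all $w_j$ are equal, which finishes the proof if $d=2$. In the same way (\ref{e2}) gives $V_{l1}>0$ for all $l$.

Let $d\ge3$. By (\ref{e3}), $V_{jl}>0$ for $j\ne l$, and
\[
A_{ll}-A_{jj}=\kappa_{jl}(a_j-a_l),\qquad \kappa_{jl}:=V_{j1}V_{1l}/V_{jl}.
\]
Interchanging $j$ and $l$ shows that $\kappa_{jl}=\kappa_{lj}$. Summing around a triangle of indices and comparing coefficients shows that all $\kappa_{jl}$ have the same value $\kappa>0$. Now compute $A_{ll}-A_{jj}$ from (\ref{e1}) and compare the coefficients of $a_j$. This gives
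\[
\kappa=\frac{V_{1j}V_{jl}}{V_{1l}}-(V_{jj}-V_{11}),\qquad\mbox{that is,}\qquad V_{jj}-V_{11}+\kappa=\frac{V_{j1}V_{1j}}{\kappa}.
\]
Together with $V_{jl}=V_{j1}V_{1l}/\kappa$, this says that $V+(\kappa-V_{11})I$ has rank one. Its rows all have the same positive sum $\kappa-V_{11}$, so they are equal. This is the Dirichlet property.
\end{proof}

\subsection{Algebraic independence}

\begin{prop}\label{Pind}
Let $\tau$ be non-resonant. Suppose that $C=E_1$ and the model is not of Dirichlet type, or that $C=I$ and the $w_j$ are not all equal. Put $\delta:=\sum_jc_jx_j\,\partial/\partial x_j$. Then the functions $\delta^ly_j$, with $l\ge0$ and $1\le j\le d$, are algebraically independent over $\C(\m x)$.
\end{prop}
\begin{proof}
Suppose there is a relation with coefficients in $\C[\m x]$ that involves only $l\le n$, where $n\ge1$. Choose a generic $\m\xi$ at which some coefficient is nonzero. Restriction to the curve then gives a nontrivial relation over $\K$. We show that there is none.

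Let $Y=\sum_l\ve^lY_l(u)$ solve $Y'=Y(B+\ve CX)$ with $Y(0)=I$. The matrices $Y_0,\ldots,Y_n$ are entire, and they are the blocks of a fundamental matrix of a block triangular system over $\K$. Its Galois group $\G_n$ acts by $Y\mapsto gY$ modulo $\ve^{n+1}$, with $g\in{\rm GL}_d(\C[\ve]/\ve^{n+1})$. By (G1), truncation maps $\G_n$ onto $\G_1$, and $\G_1$ onto $\G_0$. By Prop.~\ref{Pgal}, $\G_0\supset\SL$.

The kernel of $\G_1\to\G_0$ has the form $I+\ve\mathfrak n$, where $\mathfrak n$ is a linear space of matrices that is stable under conjugation by $\SL$. By Liouville's formula, the coefficient of $\ve$ in $\det Y/\det Y_0$ is $\int_0^u{\rm tr}(CX)$, which lies in $\K$. So the elements of $\mathfrak n$ have trace zero, and $\mathfrak n$ is either $0$ or $\sld$.

Suppose that $\mathfrak n=0$. Then $\G_1=\{(I+\ve Z(g))g:g\in\G_0\}$ for an algebraic cocycle $Z$. As $\G_0$ is reductive, $Z$ is a coboundary: $\G_1=(I+\ve Z_0)\,\G_0\,(I-\ve Z_0)$ for a constant matrix $Z_0$. Each automorphism therefore multiplies $Y_0$ and $Y_1-Z_0Y_0$ on the left by the same constant matrix. Consequently
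\[
H:=Y_0^{-1}(Y_1-Z_0Y_0)
\]
has entries in $\K$. They are entire, so they lie in $\mathcal R$. Differentiation shows that $H$ solves (\ref{def}), contrary to Prop.~\ref{Pdef}.

Hence $\mathfrak n=\sld$. The Lie algebra $\mathfrak g_n$ of $\G_n$ thus contains an element $\ve^lZ+O(\ve^{l+1})$ for every $Z\in\sld$ and $l=0,1$. Since $[\sld,\sld]=\sld$, taking brackets extends this to every $l\le n$. Along the curve,
\[
\sum_l\ve^l\binom{\delta}{l}\m y=\m y\big((I+\ve C)\m x(u)\big)=\m b(\ve)\,Y,\qquad \m b(\ve):=\m y\big((I+\ve C)\m\xi\big).
\]
As $\m b(0)\ne\m 0$, we have $\m b(0)\,\sld=\C^d$. So $\m b(\ve)\,\mathfrak g_n$ has dimension $d(n+1)$. By (G1), the $d(n+1)$ functions $\binom\delta ly_j$, $l\le n$, are algebraically independent over $\K$. The same then holds for the $\delta^ly_j$.
\end{proof}

Any state can be labeled $1$. The functions $x_1^l\partial_1^lG$ and $(x_1\partial_1)^lG$, $l\le n$, are invertible linear combinations of each other. Together with (\ref{dir}), this proves our first main result.

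\begin{thm}\label{TJ}
Consider Model {\sc i} or {\sc ii} with positive arrival rates. If the model is of Dirichlet type, the joint pgf of $(M_1,\ldots,M_d)$ is a linear combination of the Lauricella functions {\rm(\ref{dir})}. If it is not, then at every non-resonant speed this pgf is hypertranscendental in each of $z_1,\ldots,z_d$.
\end{thm}

\begin{cor}\label{Cprob}
Suppose that the model is not of Dirichlet type and that $\tau$ is not resonant. Then $\mathbb P(M=0)$, as a function of the arrival rates, is hypertranscendental in each $\lambda_i$. In Model {\sc i} the same holds for every $\mathbb P(M=n)$.
\end{cor}
\begin{proof}
$\mathbb P(M=0)$ equals $G(-\m\vr)$ in Model {\sc i} and $G(-\m\lambda)$ in Model {\sc ii}. In Model {\sc i}, $\mathbb P(M=n)$ is the value of $(-1)^n\binom{\Eu}{n}G$ at $-\m\vr$. By (\ref{pde}) this function equals $\m y\,\m f$, for a column vector $\m f$ of polynomials. As the probability is positive, $\m f\ne\m 0$. The $l$-th derivative in $x_i$ is $(\partial_i^l\m y)\m f$ plus terms of lower order. By Prop.~\ref{Pind} these derivatives are algebraically independent.
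\end{proof}

\section{Model {\sc i}: the total number of jobs}\label{S4}

We now fix all parameters and consider $\ee z^M$. By (\ref{ode}) it satisfies a linear differential equation, so the question is whether it is of hypergeometric type. Let $\F$ be the field generated over $\Q$ by the loads $\vr_i$ and the jump probabilities $q_{ij}/q_i$. We work under either of two conditions.
\begin{itemize}
\item[(A)] The speed is not resonant, and the differences $\vr_i-\vr_j$, $i\ne j$, are pairwise distinct.
\item[(B)] The numbers $\tau q_i/\mu_i=-V_{ii}$ are algebraically independent over $\F$.
\end{itemize}
For any arrival rates, service rates and jump probabilities, (B) holds for almost all $(q_1,\ldots,q_d)$.

\begin{thm}\label{TI}
Consider Model {\sc i}, and assume {\rm(A)} or {\rm(B)}. Then $\ee z^M$ is of hypergeometric type if and only if at least $d-1$ of the loads $\vr_1,\ldots,\vr_d$ coincide.
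\end{thm}
\begin{proof}
Sufficiency was shown in Section~\ref{S23}. Suppose that no $d-1$ loads coincide, so that $d\ge3$, and that $\ee z^M$ is of hypergeometric type. The Galois group of (\ref{ode}) over $\C(s)$ contains $\SL$. Under (A) this follows from (G2) and Prop.~\ref{Pgal}, with $s=e^u$ and $\m\xi=\m\vr$. Under (B) it is Prop.~\ref{Papp} in the appendix.

{\it Step 1: a homomorphism onto $\sld$.} Let $K_1$ be the finite extension of $\C(s)$ generated by all arguments $a$ that occur in the expression for $\ee z^M$. Substituting $\zeta=a$ in the corresponding equations (\ref{hyp}) gives linear systems over $K_1$, with solution spaces $\mathcal S_1,\ldots,\mathcal S_N$. Let $K_2$ be the field generated over $K_1$ by all their solutions, on a smaller disc if necessary. Then $\ee z^M$ lies in a field $K_3$ obtained from $K_2$ by adjoining algebraic elements, primitives and exponentials of primitives.

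If the group of (\ref{ode}) over $K_2$ contained $\SL$, then by (G2) so would the group over $K_3$. By (G1) the $y_j(s\m\vr)$ would be algebraically independent over $K_3$. This is impossible, since a nonzero linear combination of them lies in $K_3$.

Consider the direct sum of (\ref{ode}) and the $N$ hypergeometric systems, and the Lie algebra of its Galois group over $K_1$. Its image in $\mathfrak{gl}_d$ contains $\sld$. The elements that vanish on all $\mathcal S_\alpha$ form the Lie algebra of the group of (\ref{ode}) over $K_2$. This is an ideal that does not contain $\sld$, so it consists of scalar matrices. Let $\mathfrak h$ be the image of the Lie algebra in $\bigoplus_\alpha\mathfrak{gl}(\mathcal S_\alpha)$. Passing from the action on the $\mathcal S_\alpha$ to the action on the solutions of (\ref{ode}) defines a surjective homomorphism
\[
\phi:\mathfrak h\to\mathfrak{gl}_d/\C I\cong\sld .
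\]

{\it Step 2: behavior at infinity.} Embed $K_1$ in the field of Puiseux series in $1/s$. We use the formal theory of \cite[Ch.~3]{PS}. Every system over $K_1$ has a basis of formal solutions $e^{P(s)}s^\theta\m f$. Here $P$ is a polynomial in a root of $s$ without constant term, and $\m f$ is polynomial in $\log s$ with Puiseux coefficients. Let $\ell$ be any additive complex-valued function of the pair $(P,\theta\bmod\Q)$. Then the operator that multiplies each such solution by $\ell(P,\theta)$ belongs to the Lie algebra of the Galois group.

We apply this to the direct sum, with two choices of $\ell$. The operator $\Omega$ multiplies by the coefficient of $s$ in $P$. The operator $\Omega^*$ multiplies by $\iota(\theta)$, for a fixed injective $\Q$-linear map $\iota:\C/\Q\to\C$. The two operators commute.

Call a maximal set of states with equal loads a {\it level}. The system (\ref{ode}) splits formally into one block for each level $L$, of the form $\vr_LI+V_{LL}/s+O(s^{-2})$. It therefore has a basis of solutions with data $(\vr_is,\theta_i)$, $i=1,\ldots,d$, where
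\begin{equation}\label{trace}
\sum_{i\in L}\theta_i\equiv\sum_{i\in L}V_{ii}\pmod{\Q}\qquad\mbox{for each level }L.
\end{equation}

The only possible irregular singularity of (\ref{hyp}) is $\zeta=\infty$, and it is irregular only if $\sigma:=n-m>0$. In that case $m$ formal solutions have no exponential factor. The others are $\exp(\sigma\omega\zeta^{1/\sigma})\,\zeta^{\theta}(1+\cdots)$, with one solution for each $\sigma$-th root of unity $\omega$, and with a common $\theta$. Substituting $\zeta=a$ gives the following property.
\begin{itemize}
\item[(H)] On each $\mathcal S_\alpha$, the nonzero eigenvalues of $\Omega$ are simple and have a common modulus. The operator $\Omega^*$ takes one and the same value on the corresponding eigenvectors.
\end{itemize}

{\it Step 3: weights.} A Levi subalgebra of $\mathfrak h$ has the form $\mathfrak s\oplus\mathfrak s'$, where $\phi$ maps $\mathfrak s$ isomorphically onto $\sld$, and $\ker\phi$ is the sum of $\mathfrak s'$ and the radical. As $\mathfrak s$ is simple and acts faithfully, it acts nontrivially on some composition factor $W$ of some $\mathfrak h$-module $\mathcal S_\alpha$. The radical acts on $W$ by scalars, so $\ker\phi$ commutes with $\mathfrak s$ on $W$. The vectors of $W$ annihilated by $\mathfrak s$ thus form a proper submodule, which must be $0$.

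Split $\Omega$ and $\Omega^*$ according to $\mathfrak h=\mathfrak s+\ker\phi$. Their components in $\mathfrak s$ commute, because their images under $\phi$ do. So their components in $\ker\phi$ commute on $W$. A joint eigenspace of the latter contains an irreducible $\mathfrak s$-module $W_1$, which is nontrivial.

Regard the weights of $W_1$ as vectors $\m\chi\in\Q^d$ with sum zero. For certain constants $\kappa$ and $\kappa^*$,
\[
\Omega=\kappa+\m\chi\cdot\m\vr,\qquad \Omega^*=\kappa^*+\iota(\m\chi\cdot\m\theta)\qquad\mbox{on the weight space of }\m\chi .
\]
The set of weights is invariant under permutations of the coordinates. Hence a weight that belongs to a simple eigenvalue of $\Omega$ is constant on each level. Also, every root $\m e_i-\m e_j$ is a difference of two weights. Hence every $\vr_i-\vr_j$ is a difference of two eigenvalues of $\Omega$ on $W_1$.

These eigenvalues lie on a horizontal line, and a line meets a circle at most twice. By (H), there are either two distinct eigenvalues, or three of the form $-\beta,0,\beta$.

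{\it Step 4: conclusion.} In either case there are at most four distinct nonzero differences $\vr_i-\vr_j$. Under (A) there are at least six, a contradiction. So assume (B).

Suppose there are three eigenvalues. The weights $\m\chi^+\ne\m\chi^-$ of the simple eigenvalues $\pm\beta$ are constant on levels. By (H) and (\ref{trace}), the number $\sum_i(\chi_i^+-\chi_i^-)V_{ii}$ is rational. This contradicts (B).

Suppose there are two eigenvalues. Then there are exactly two levels, and by assumption each has at least two states. One of the eigenvalues is nonzero and hence simple; let $\m\chi$ be its weight. The eigenvalues of $\Omega-\kappa$ on $W_1$ take two values and sum to zero, so $\m\chi\ne\m 0$. Thus $\m\chi$ takes one value on the first level and a different value on the second. Now exchange one pair, and then two disjoint pairs, of coordinates between the levels. Together with $\m\chi$, the resulting weights give three distinct eigenvalues. This is the final contradiction.
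\end{proof}

\section{Results for Model {\sc ii}}\label{S5}

If all $\mu_i$ are equal, the two models coincide and Thm.~\ref{TI} applies. Otherwise the ray $s\mapsto s\m\lambda$ is in general not a characteristic of (\ref{pde}), and a stronger conclusion holds.

\begin{thm}\label{TII}
Consider Model {\sc ii} at a non-resonant speed, with service rates that are not all equal. Then $\ee z^M$ is hypertranscendental in $z$ for almost all $\m\lambda$. This holds in particular whenever the $\lambda_i$ are algebraically independent over the field generated by the $\tau q_{ij}$ and the $\mu_i$.
\end{thm}
\begin{proof}
Let $g(s):=G(s\m\lambda)$, so that $\ee z^M=g(z-1)$. Suppose that $g$ satisfies an algebraic differential equation. Differentiating an equation of minimal order and degree shows that $s$ and all derivatives of $g$ lie in a finitely generated extension of $\Q$. The functions $(s\,{\rm d}/{\rm d}s)^lg$ therefore satisfy a nontrivial polynomial relation $P$ with rational coefficients.

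Take $\delta=\sum_jx_j\,\partial/\partial x_j$. The power series $P(G,\delta G,\ldots,\delta^nG)$ vanishes along the ray $s\m\lambda$, so each of its homogeneous parts vanishes at $\m\lambda$. By Prop.~\ref{Pind} with $C=I$, one of these parts is a nonzero polynomial. By (\ref{rec}) its coefficients lie in the field generated by the $\tau q_{ij}$ and the $\mu_i$. So the $\lambda_i$ are algebraically dependent over that field.
\end{proof}

Model {\sc ii} with $d=2$ also describes the simplest modulated network. In gene expression this is the two-state promoter with nascent and mature transcripts.

\begin{cor}
Let a two-state background process feed a tandem of two infinite-server stations, with arrival rates $\lambda_1\ne\lambda_2$. Let the stations have constant service rates $\mu_1\ne\mu_2$, and let $\tau$ be non-resonant for Model {\sc ii} with these rates. Then the stationary joint pgf of the two stations is hypertranscendental in at least one of its variables.
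\end{cor}
\begin{proof}
Given $J$, the two counts are independent and Poisson. Their means are $L_1$ and $\mu_1(L_1-L_2)/(\mu_2-\mu_1)$, where $L_k:=\int_{-\infty}^0\lambda_{J(t)}e^{\mu_kt}{\rm d}t$. With $\Psi_k$ as in Model {\sc ii},
\[
L_1=\lambda_2/\mu_1+(\lambda_1-\lambda_2)\Psi_1,\qquad L_2=\lambda_1/\mu_2+(\lambda_2-\lambda_1)\Psi_2 .
\]
So the pgf arises from $G(\m x)=\ee e^{\m x\cdot\m\Psi}$ by an invertible affine substitution, followed by multiplication by the exponential of an affine function. If it were differentially algebraic in both variables, then so would be $G$, contrary to Thm.~\ref{TJ}.
\end{proof}

\section{Transient distribution}\label{S6}

Let the system start empty, with any initial distribution of the background process.

\begin{thm}
The hypertranscendence statements of Thms.~{\rm\ref{TJ}} and~{\rm\ref{TII}} also hold for the corresponding pgf at time $t$, for all but countably many $t>0$.
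\end{thm}
\begin{proof}
The Taylor coefficients of the transient vector $\m p(t,\m z)$ at $\m z=\m 1$ solve a block triangular system of linear differential equations in $t$, with constant coefficients. The diagonal blocks are $\tau Q-|\m n|\M$ in Model {\sc i}, and $\tau Q-(\m n\cdot\m\mu)I$ in Model {\sc ii}. For $\m n\ne\m 0$ their eigenvalues have negative real parts. Hence each coefficient is entire in $t$, and tends to its stationary value as $t\to\infty$.

Fix finitely many monomials in the variables, the pgf, and its derivatives in one given variable. In stationarity they are linearly independent, so some maximal minor of their array of Taylor coefficients is nonzero. The same minor at time $t$ is an entire function of $t$ with a nonzero limit. It has at most countably many zeros. As there are only countably many finite sets of monomials, the claim follows.
\end{proof}

\section{Illustration}\label{S7}

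{\it Two concrete cases.} Let $J$ run through the cycle $1\to2\to3\to1$ at rate $\tau$, with all $\mu_i=1$ and $\m\lambda=(1,2,4)$. The only positive real number in (\ref{res}) is $\tau$ itself. So for every non-integer $\tau$ the joint pgf is hypertranscendental, and $\ee z^M$ is not of hypergeometric type.

Next take Model {\sc ii} with $q_{12}=1$, $q_{21}=3$ and $\m\mu=(2,1)$. Then Thms.~\ref{TJ} and~\ref{TII} apply whenever neither $3\tau$ nor $4\tau$ is an integer.

\vb

{\it A solvable resonant model.} Take $\tau=1$, all $\mu_i=1$, $a>0$, and
\[
Q=\begin{pmatrix}-a&a&0\\0&-a-1&a+1\\2&a&-a-2\end{pmatrix}.
\]
This model is not of Dirichlet type. It is resonant, since $q_{11}-2$ is an eigenvalue of $Q$. As $\sum_k\Psi_k=1$, the vector $e^{-x_1}\m y$ depends only on $x_2-x_1$ and $x_3-x_1$, and we may put $x_1=0$. Define
\[
f:=a(y_1+y_3)+x_2y_2,\qquad g:=(a+1)y_2+x_3y_3 .
\]
Then (\ref{pde}) gives
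\[
\Eu f=(x_2-a)f+ag,\qquad \Eu g=(a+1)f+(x_3-a-1)g .
\]
So $((a+1)f,ag)$ solves a two-state system of the form (\ref{pde}), and is given by (\ref{dir}). Furthermore,
\[
(\Eu+a+1)y_2=f,\qquad(\Eu+a+2)y_3=g,\qquad(\Eu+a)y_1=2y_3 .
\]
Solving these equations divides the Taylor coefficients by linear functions of $|\m n|$. Each $y_j$ is therefore a hypergeometric series in two variables. Thus the non-resonance condition cannot be dropped from Thm.~\ref{TJ}.

\vb

{\it Superposition.} Two independent identical on-off sources, with a common service rate, define a three-state model with loads $(0,\vr,2\vr)$. Its pgf is the square of a Kummer function. Here both (A) and (B) fail, so Thm.~\ref{TI} also needs a condition of this kind.

\section{Discussion and conclusion}\label{S8}

Outside the exceptional parameter sets, the two known solvable families are the only ones. The joint pgf is differentially algebraic only in the Dirichlet case. The pgf of the total number of jobs is of hypergeometric type only if at least $d-1$ loads coincide and, in Model {\sc ii}, the service rates are equal. For the remaining models one has to work with recursions, numerical methods, or limit theorems such as those of \cite{BDM}.

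Two questions are left open. First, we have not determined all solvable models inside the exceptional sets; Section~\ref{S7} shows that there are some. Second, Thm.~\ref{TI} concerns hypergeometric functions of one variable. Outside the Dirichlet case, Cor.~\ref{Cprob} also excludes formulas in functions of several variables, provided that their parameters do not depend on $\m\lambda$. It does not exclude, for the total number of jobs in Model {\sc i}, such a formula with parameters that do depend on $\m\lambda$.

\appendix

\section{The Galois group for arbitrary loads}

\begin{prop}\label{Papp}
Consider Model {\sc i}. If the loads are not all equal and {\rm(B)} holds, then the Galois group $\G$ of {\rm(\ref{ode})} over $\C(s)$ contains $\SL$.
\end{prop}
\begin{proof}
Put $t_i:=-V_{ii}$. Then $V=\diag(t_i)V_0$, where $V_0$ is an irreducible transition rate matrix with entries in $\F$. We have
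\[
\det(\nu I-V)=\sum_Sm_S\,\nu^{d-|S|}\prod_{i\in S}t_i ,
\]
where the $m_S$ are the principal minors of $-V_0$. They are positive for proper subsets $S$, and zero for the full set.

{\it Step 1: the differences $\nu_i-\nu_j$, $i\ne j$, are pairwise distinct.} The product of their mutual differences is symmetric in the $\nu_i$, so it is a polynomial in $\m t$ over $\F$. By (B) it suffices to show that this polynomial is not identically zero.

Take $t_i=\ve^i$ and let $\ve\downarrow0$. For $l<d$, the coefficient of $\nu^{d-l}$ is of exact order $\ve^{l(l+1)/2}$. By the Newton polygon, the nonzero eigenvalues are of exact orders $\ve,\ldots,\ve^{d-1}$. An equality between two differences would be a nontrivial integer relation among them, with coefficients at most $2$ in absolute value. This is impossible for small $\ve$.

{\it Step 2: no rational values.} Let $\Theta$ be the finite set that consists of all $\nu_i-\nu_j-\nu_k+\nu_l$, and of all differences between eigenvalues of principal submatrices of the $V^{(r)}$. For rational $b>0$, the automorphism $\m t\mapsto b\m t$ of $\F(\m t)$ extends to the algebraic closure, and maps $\Theta$ onto $b\Theta$. A rational $\theta\in\Theta$ is fixed by it, so $\theta/b\in\Theta$ for every such $b$. Hence $0$ is the only rational number in $\Theta$.

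{\it Step 3: $V$ and $R$ have no common invariant subspace other than $0$ and $\C^d$.} We first show that $\det(\nu I-V)/\nu$ is irreducible in $\F[\nu,\m t]$. It has degree one in each $t_i$, so a factorization splits the $t_i$ into disjoint sets $S_1$ and $S_2$. If both are nonempty, then $m_{S_1}m_{S_2}\ne0$ implies that $t_1\cdots t_d$ occurs in the product, which it does not. So one factor is free of $\m t$. It divides the coefficient of $t_1\cdots t_{d-1}$, and is therefore constant.

It follows that the nonzero eigenvalues of $V$ are conjugate over $\F(\m t)$. Let $P_\nu$ be the spectral projections of $V$; they have rank one by Step 1. The left and right null vectors of $V$ are positive, so neither is an eigenvector of $R$. Hence $P_0RP_\nu\ne0$ for some $\nu\ne0$, and by conjugacy for all $\nu\ne0$. Likewise $P_\nu RP_0\ne0$ for all $\nu\ne0$. A nonzero common invariant subspace contains an eigenvector of $V$. It then contains the one for the eigenvalue $0$, and therefore all of them.

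{\it Step 4: $\G^\circ$ acts irreducibly.} Put $s=e^u$. The elements of the fixed field of $\G^\circ$ are algebraic in $s$ and meromorphic in $u$, so they lie in some $\C(s^{1/n})$. Suppose that $\G^\circ$ is reducible. Then (G3) and the proof of Lemma~\ref{Lplu} give a stable subspace $U$ of dimension $0<r<d$, and a solution $\m v=(v_S)_{|S|=r}$ of (\ref{plu}) with rational exponents.

Let $\gamma_+$ be the largest exponent in $\m v$, attained in the entry $v_S$, and put $\vr_S:=\sum_{i\in S}\vr_i$. Entry $S$ of (\ref{plu}) shows that $c+\vr_Se^u$ has degree at most $0$, so it equals $c_0$. The entries of (\ref{plu}) now read
\[
(\vr_{S'}-\vr_S)\,e^uv_{S'}=(\m v'-\m vV^{(r)}-c_0\m v)_{S'} .
\]
Hence the coefficient of $e^{\gamma_+u}$ in $\m v$ is supported on $\{S':\vr_{S'}=\vr_S\}$. There it is an eigenvector of the corresponding principal submatrix of $V^{(r)}$, with eigenvalue $\gamma_+-c_0$.

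By Lemma~\ref{Lplu}, $\gamma_+-\gamma_-\in\Theta$, so $\gamma_+=\gamma_-$ by Step 2. Thus $U$ is spanned by constant vectors. Their complex span is invariant under $V+e^uR$ for all $u$, contrary to Step 3.

{\it Step 5: conclusion.} The monodromy of (\ref{ode}) around $s=0$ belongs to $\G$, and has eigenvalues $e^{2\pi{\rm i}\nu_j}$. By Steps 1 and 2 their ratios are pairwise distinct; in particular the monodromy is diagonalizable. Now apply Lemma~\ref{Lunits} to the Lie algebra of $\G$ and the group generated by the monodromy.
\end{proof}

\end{document}
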